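\documentclass[12pt, onecolumn, letterpaper]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{R^{\mathrm{priv}}}
\begin{document}
\title{Optimal Alphabet Size of Approximate Quantum Codes \\ via Comparison with Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate quantum codes can correct adversarial errors on a $\delta$ fraction of their registers at any rate below the quantum Singleton bound $1-2\delta$, provided that the alphabet is large enough. Random codes come within $\gamma$ of this bound with alphabet size $\exp((h(\delta)+o(1))/\gamma)$, where $h$ is the binary entropy in nats. In this paper, we prove that this alphabet size is optimal, including the constant in the exponent, for all $\delta\le\delta_*=0.3178\ldots$. For codes with a private key we determine the optimal constant for every $\delta<1/2$, and it is smaller than $h(\delta)$ exactly when $\delta>\delta_*$. We also show that over any fixed alphabet, including qubits, no approximate code exceeds the quantum Hamming bound by more than $e^{-\Omega(1/\delta)}$. These results follow from a new upper bound on the quantum capacity of the depolarizing channel. It determines that capacity up to an additive $o(1)$ as the dimension grows, and to all orders in the noise parameter in every fixed dimension.
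\end{abstract}

\section{Introduction}
A quantum code that returns its message exactly cannot correct adversarial errors on more than a quarter of its registers, although erasures can be corrected on almost half of them \cite{KL}. Cr\'epeau, Gottesman and Smith \cite{CGS} found that this factor of two disappears if the decoder is allowed an exponentially small error. Codes with this weaker guarantee are called approximate quantum codes. The codes in \cite{CGS} have an alphabet whose size is exponential in the block length.

In \cite{BGG}, Bergamaschi, Golowich and Gunn showed that a constant alphabet suffices. They constructed efficient codes that correct a $\delta$ fraction of errors at rate $1-2\delta-\gamma$, within $\gamma$ of the quantum Singleton bound, with alphabet size $2^{O(1/\gamma^5)}$. If efficiency is not required, random codes reach the quantum Hamming bound \cite{LS,MTW}, and this gives alphabet size $\exp((h(\delta)+o(1))/\gamma)$. These results leave open how large the alphabet has to be.

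The obstacle to a matching converse is degeneracy. Different errors may act on a code in the same way, so the packing argument behind the Hamming bound does not apply. Against independent depolarizing noise, degenerate codes do beat the corresponding hashing bound when the noise is strong \cite{DSS}. The quantum capacity of the depolarizing channel is not known, and an adversary can always simulate this channel.

Our work determines the optimal alphabet size to leading order in the exponent. Let $\delta_*=0.3178\ldots$ be the root of $1-2x+x\ln x$ in $(0,1)$. For $\delta\le\delta_*$, we prove that the smallest alphabet that allows rate $1-2\delta-\gamma$ has size $\exp((h(\delta)+o(1))/\gamma)$. This covers all rates above $0.365$. When the encoder and decoder share a private key, we prove that the answer is $\exp((c(\delta)+o(1))/\gamma)$ for every $\delta<1/2$, with an explicit function $c$. The function $c$ agrees with $h$ up to $\delta_*$ and is strictly smaller afterwards. For codes without a key and $\delta>\delta_*$, we show only that the constant lies between $c(\delta)$ and $h(\delta)$.

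Additionally, our converse is nearly exact over small alphabets. For qubits and $\delta=0.01$, it determines the optimal rate to within $10^{-28}$. It also shows that the quantum capacity of the $q$-dimensional depolarizing channel with parameter $p<1/2$ is $(1-2p)\ln q-c(p)+o(1)$ as $q\to\infty$. For fixed $q$ and $p\to0$, the capacity exceeds the hashing bound by at most $e^{-(1+o(1))/p}$. To the best of our knowledge, the previous uncertainties were of order one in the first regime \cite{FKG} and $O(p^2\log(1/p))$ in the second \cite{LLS}.

The proof compares each of the two entropies in the coherent information with the entropy of a random subset of the input registers. The two comparisons use complementary densities, so the unknown entropies cancel for a pure input. What remains is a pair of inequalities in one real variable.

The paper has the following structure. Section~\ref{sec:prelim} fixes notation and reviews approximate quantum codes. Section~\ref{sec:construction} gives a construction with a private key. In Section~\ref{sec:erasure}, we bound the coherent information of the depolarizing channel, and in Section~\ref{sec:bounds} we deduce the bounds on rate and alphabet size. Section~\ref{sec:conclusion} lists the questions that remain.

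\section{Preliminaries}\label{sec:prelim}
All Hilbert spaces are finite-dimensional, and all entropies are measured in nats. We write $[n]=\{1,\ldots,n\}$, $x_+=\max\{x,0\}$, and
$$\varphi(x)=x\ln x,\qquad h(x)=-\varphi(x)-\varphi(1-x),$$
with $\varphi(0)=0$. The von Neumann entropy is denoted by $S$, with $S(A|Z)=S(AZ)-S(Z)$, and $D(\rho\|\sigma)$ is the quantum relative entropy. We refer to \cite{Wilde} for their standard properties.

\subsection{The Depolarizing Channel}
Let $A$ be a register of dimension $q\ge2$, and let $\pi=I/q$. For every state $\rho_{AZ}$,
\begin{equation}\label{eq:cond}
D(\rho_{AZ}\|\pi\otimes\rho_Z)=\ln q-S(A|Z).
\end{equation}
The Weyl operators on $A$ are the $q^2$ products of powers of the shift and phase operators. Conjugating $\rho_{AZ}$ by a uniformly random Weyl operator gives $\pi\otimes\rho_Z$. One of these operators is the identity, and therefore
\begin{equation}\label{eq:dom}
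\rho_{AZ}\le q^2\,\pi\otimes\rho_Z .
\end{equation}
A Weyl error on $n$ registers is a tensor product of Weyl operators, taken up to a phase. Its weight is the number of factors different from the identity.

The depolarizing channel is $\mathcal{N}_p(\rho)=(1-p)\rho+p\Tr(\rho)\,\pi$. It applies a nonidentity Weyl operator with probability $p(1-q^{-2})$. Given a state of $VA_1\cdots A_n$, we denote by $Y_i$ the output of $\mathcal{N}_p$ applied to $A_i$, and we write $Y^n=Y_1\cdots Y_n$. Define
\begin{equation}\label{eq:Q}
Q_q(p)=\sup \frac1n\big(S(Y^n)-S(VY^n)\big),
\end{equation}
where the supremum is over all $n$, all reference systems $V$ and all input states. The difference in \eqref{eq:Q} is the coherent information. It is convex in the state, so pure inputs suffice. The number $Q_q(p)$ is the quantum capacity of $\mathcal{N}_p$ \cite{Devetak,Wilde}.

\subsection{Approximate Quantum Codes}
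We use the error model of \cite{CGS,BGG}.
\begin{defi}[Approximate Quantum Code]
A code of length $n$, dimension $K$ and alphabet size $q$ consists of an encoding channel $\mathrm{Enc}$ from $\mathbb{C}^K$ to $(\mathbb{C}^q)^{\otimes n}$ and a decoding channel $\mathrm{Dec}$ in the opposite direction. It corrects $t$ errors with error $\epsilon$ if
$$\langle\psi|\,(\mathrm{id}\otimes\mathrm{Dec}\circ\mathcal{A}\circ\mathrm{Enc})(|\psi\rangle\langle\psi|)\,|\psi\rangle\ge1-\epsilon$$
for every pure state $|\psi\rangle$ of a reference system and the message, and every channel $\mathcal{A}$ that acts on at most $t$ registers. In a private code, $\mathrm{Enc}$ and $\mathrm{Dec}$ depend on a shared random key of any length, $\mathcal{A}$ does not depend on the key, and the left side is averaged over the key.
\end{defi}
For $0<\delta<1/2$, let $R_q(\delta)$ be the supremum of all $R$ for which there are codes with $n\to\infty$, $K\ge q^{Rn}$, $t=\lfloor\delta n\rfloor$ and $\epsilon\to0$. Define $\Rp_q(\delta)$ in the same way for private codes. Clearly $R_q(\delta)\le \Rp_q(\delta)$. The rate given by the quantum Hamming bound is
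\begin{equation}\label{eq:hamming}
H_q(\delta)=1-\frac{h(\delta)+\delta\ln(q^2-1)}{\ln q}=1-2\delta-\frac{h(\delta)+O(q^{-2})}{\ln q}.
\end{equation}
The quantity $H_q(p(1-q^{-2}))\ln q$ is the coherent information of $\mathcal{N}_p$ on a maximally entangled input. It is known as the hashing bound \cite{BDSW}.

\subsection{Prior Work on Approximate Quantum Codes}
The quantum Singleton bound extends to approximate codes and gives $\Rp_q(\delta)\le1-2\delta$; see \cite{MW,BGG}. Leung and Smith \cite{LS} showed that private qubit codes attain $H_2(\delta)$. Ma, Tan and Wright \cite{MTW} proved that Haar random codes attain the Hamming bound without a key. We use the following asymptotic form of their result, and only to show that our converse is tight.
\begin{prop}[\cite{MTW}]\label{prop:mtw}
For every $q\ge2$ and $0<\delta<1/2$, we have $R_q(\delta)\ge H_q(\delta)$.
\end{prop}

The depolarizing channel can be obtained from an erasure channel by processing the output. The capacity of the erasure channel \cite{BDS} therefore gives
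\begin{equation}\label{eq:erasurebound}
Q_q(p)\le(1-2p)_+\ln q .
\end{equation}
Stronger bounds have been derived by relating $\mathcal{N}_p$ to degradable channels \cite{SS,SSWR,LLS,FKG,KFG}. Two of them are closest to our results. Leditzky, Leung and Smith \cite{LLS} showed that the hashing bound is tight up to $O(p^2\log(1/p))$ at low noise. Fanizza, Kianvash and Giovannetti \cite{FKG} found a correction of order one to \eqref{eq:erasurebound} for large $q$, which does not meet the known lower bounds. A correction of this order already forces the alphabet size to be exponential in $1/\gamma$, by Lemma~\ref{lem:reduction} below. Our contribution to the alphabet size problem is the exact constant.

\section{Construction}\label{sec:construction}
In this section, we construct private codes that improve on the Hamming bound when $\delta$ and $q$ are large. Each register uses only a secret subspace of about $q/s$ dimensions. A corrupted register usually leaves this subspace and is then treated as an erasure. The idea of turning errors into erasures with a secret check is taken from \cite{CGS}, and twirling and random hashing are taken from \cite{BDSW}.

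For $0<x<1/2$ and real $s\ge1$, define
\begin{equation}\label{eq:c}
g(x,s)=(1-2x)\ln s+\varphi\Big(1-x+\frac xs\Big)-\varphi(1-x)-\varphi\Big(\frac xs\Big),
\qquad c(x)=\min_{s\ge1}g(x,s).
\end{equation}
The function $g(x,\cdot)$ is continuous, positive and tends to infinity, so the minimum is attained and is positive. Since $g(x,1)=h(x)$, we have $0<c(x)\le h(x)$.

\begin{construction}\label{constr}
Let $0<\delta<1/2$, $s\ge1$, $\eta>0$ and $q\ge2s$. Let $r$ be the largest prime not exceeding $q/s$, and let $\Pi$ be the projector onto a fixed subspace $\mathbb{C}^r\subseteq\mathbb{C}^q$. Set $t=\lfloor\delta n\rfloor$ and $u=\lceil(\delta/s+\eta)n\rceil$. For $J\subseteq[n]$, let $\mathcal{E}(J)$ be the set of Weyl errors on $(\mathbb{C}^r)^{\otimes n}$ with at most $\min\{u,t-|J|\}$ nonidentity factors outside $J$.

The key consists of a uniformly random $[[n,k]]_r$ stabilizer code $\mathcal{C}$ and independent Haar random unitaries $U_1,\ldots,U_n$ on $\mathbb{C}^q$. The encoder encodes the message in $\mathcal{C}$ and applies $U_i$ to register $i$.

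The decoder applies $U_i^\dagger$ to register $i$ and measures $\{\Pi,I-\Pi\}$. Let $J$ be the set of registers with outcome $I-\Pi$. The decoder resets these registers to $\Pi/r$ and measures the syndrome of $\mathcal{C}$. If exactly one element of $\mathcal{E}(J)$ has this syndrome, it undoes that error and decodes $\mathcal{C}$. Otherwise it outputs an arbitrary state.
\end{construction}

Let $\mathcal{T}$ be the channel that applies a uniformly random nonidentity Weyl operator on $\mathbb{C}^q$, so that
$$\mathcal{T}(\rho)=\frac{q\Tr(\rho)\,I-\rho}{q^2-1}.$$
The analysis uses the following standard lemma, which is proved in Appendix~\ref{app:twirl}.
\begin{lemma}\label{lem:twirl}
Let $\mathcal{A}$ act on the registers in $B$. Conjugating $\mathcal{A}$ by $U_1\otimes\cdots\otimes U_n$ and averaging gives a channel that chooses a random set $T\subseteq B$, independently of its input, and applies $\mathcal{T}$ to each register in $T$.
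\end{lemma}

\begin{theorem}\label{th:achieve}
For fixed $0<\delta<1/2$ and $q\to\infty$,
$$\Rp_q(\delta)\ge1-2\delta-\frac{c(\delta)+o(1)}{\ln q}.$$
\end{theorem}
\begin{proof}
We use Construction~\ref{constr} with $s$ chosen so that $g(\delta,s)=c(\delta)$. By Lemma~\ref{lem:twirl}, we may assume that $\mathcal{T}$ acts on each register of a fixed set $T$ with $|T|\le t$. If $\rho$ is supported on $\mathbb{C}^r$, then
$$\Pi\,\mathcal{T}(\rho)\,\Pi=\frac1{q^2-1}\Big(\frac qr\sum_W W\rho W^\dagger-\rho\Big),$$
where $W$ runs over the Weyl operators on $\mathbb{C}^r$. This is a nonnegative combination of Weyl errors with total weight $(qr-1)/(q^2-1)\le r/q\le1/s$. The other outcome, followed by the reset, acts as a uniformly random Weyl error.

Thus the codeword of $\mathcal{C}$ suffers a Weyl error $W_0$ supported on $T$, and the distribution of $(W_0,J)$ does not depend on $\mathcal{C}$ or on the message. We have $J\subseteq T$, and each element of $T$ lies outside $J$ independently with probability at most $1/s$. By Hoeffding's inequality, $W_0\in\mathcal{E}(J)$ with probability at least $1-e^{-2\eta^2n}$.

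Next, we count the candidates. We have
$$|\mathcal{E}(J)|\le\sum_{j\le\min\{u,\,t-|J|\}}\binom{n-|J|}{j}r^{2(|J|+j)} .$$
In each term $j\le t-|J|\le(n-|J|)/2$. Increasing $|J|$ by one therefore multiplies the term by at least $r^2/2\ge1$. Increasing it up to $t-j$ gives
$$|\mathcal{E}(J)|\le (u+1)\binom{n-t+u}{u}r^{2t}=:N .$$
Two distinct Weyl errors have the same syndrome with probability $(r^{n+k}-1)/(r^{2n}-1)\le r^{k-n}$ over the choice of $\mathcal{C}$. Hence the decoder returns the message exactly, except with probability at most $e^{-2\eta^2n}+Nr^{k-n}$. Letting $n\to\infty$ and then $\eta\to0$, we obtain
$$\Rp_q(\delta)\ln q\ge(1-2\delta)\ln r-\varphi\Big(1-\delta+\frac\delta s\Big)+\varphi(1-\delta)+\varphi\Big(\frac\delta s\Big).$$
By the prime number theorem, $\ln r=\ln q-\ln s-o(1)$. The right side is therefore $(1-2\delta)\ln q-g(\delta,s)-o(1)$.
\end{proof}

\section{Coherent Information from Erasures}\label{sec:erasure}
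In this section, we bound $Q_q(p)$ from above. We fix $0<p<1/2$, and for $0<a<1$ we define
$$F_a(x)=\varphi\big((1-p)x+p\big)-a\,\varphi(x),\qquad x\ge0.$$
We first reduce a question about relative entropies to a question about $F_a$, and then apply it to one register at a time.

\subsection{Relative Entropy Along a Segment}
We need an integral formula due to Frenkel. For a Hermitian operator $M$, let $\Tr M_+$ be the sum of its positive eigenvalues.
\begin{prop}[Frenkel's Formula \cite{Frenkel}; see also \cite{HT}]\label{prop:frenkel}
If $\rho$ and $\sigma$ are states and the support of $\rho$ is contained in that of $\sigma$, then
$$D(\rho\|\sigma)=\int_0^\infty\Big(\Tr(\rho-\lambda\sigma)_+-(1-\lambda)_+\Big)\frac{d\lambda}{\lambda}.$$
\end{prop}
The formula shows that all the states on the segment between $\rho$ and $\sigma$ can be described by a single classical random variable. This point of view appears in \cite{HT,LHC}. We include the short proof of the form that we need.

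\begin{lemma}\label{lem:classical}
Let $\rho$ and $\sigma$ be states with $\rho\le m\sigma$. There is a random variable $X$ with values in $[0,m]$ and $\E X=1$ such that, for every $0<a<1$,
$$D\big((1-p)\rho+p\sigma\,\big\|\,\sigma\big)-a\,D(\rho\|\sigma)=\E F_a(X).$$
\end{lemma}
\begin{proof}
The function
$$G(\lambda)=\Tr(\rho-\lambda\sigma)_+=\max_{0\le P\le I}\Tr P(\rho-\lambda\sigma)$$
is convex on $\mathbb{R}$. It equals $1-\lambda$ for $\lambda\le0$ and vanishes for $\lambda\ge m$. Its second derivative is therefore a probability measure on $[0,m]$. If $X$ has this law, then $G(\lambda)=\E(X-\lambda)_+$ and $\E X=G(0)=1$.

For $x\ge0$, direct integration gives
$$\int_0^\infty\Big((x-\lambda)_+-(1-\lambda)_+-(x-1)\mathbf{1}_{\lambda<1}\Big)\frac{d\lambda}\lambda=\varphi(x)-x+1,$$
and the integrand is nonnegative. Substituting $x=X$ and taking expectations, Proposition~\ref{prop:frenkel} yields $D(\rho\|\sigma)=\E\varphi(X)$. Finally,
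$$\Tr\big((1-p)\rho+p\sigma-\lambda\sigma\big)_+=(1-p)\,G\Big(\frac{\lambda-p}{1-p}\Big)=\E\big((1-p)X+p-\lambda\big)_+ .$$
The same calculation therefore gives $D((1-p)\rho+p\sigma\|\sigma)=\E\varphi((1-p)X+p)$.
\end{proof}

\subsection{Comparison with Erasures}
Let $\overline{F}_a$ and $\underline{F}_a$ be the supremum and the infimum of $\E F_a(X)$ over all random variables $X$ with values in $[0,q^2]$ and $\E X=1$. Let $T_a$ be a random subset of $[n]$ that contains each element independently with probability $a$. For $T\subseteq[n]$, let $A_T$ denote the registers $A_i$ with $i\in T$.

Comparing the entropy of a noisy word with that of a random subset of its coordinates goes back to Samorodnitsky \cite{Sam}. The argument below, which changes one coordinate at a time, follows Polyanskiy and Wu \cite{PW}. Related quantum comparisons, and reverse data processing inequalities, appear in \cite{HRF,BGSW}.

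\begin{lemma}\label{lem:hybrid}
For every state of $VA_1\cdots A_n$ and every $0<a<1$,
$$n\underline{F}_a\le(1-a)\,n\ln q-S(VY^n)+\E\,S(VA_{T_a})\le n\overline{F}_a .$$
\end{lemma}
\begin{proof}
For $0\le i\le n$, put $T^{(i)}=T_a\cap\{i+1,\ldots,n\}$ and
$$\Gamma_i=\big(i+a(n-i)\big)\ln q-\E\,S(VY_1\cdots Y_iA_{T^{(i)}}).$$
The middle expression in the lemma equals $\Gamma_n-\Gamma_0$. Let $Z=VY_1\cdots Y_{i-1}A_{T^{(i)}}$. The event $i\in T_a$ has probability $a$ and is independent of $T^{(i)}$, so
$$\Gamma_i-\Gamma_{i-1}=\E\Big[\big(\ln q-S(Y_i|Z)\big)-a\big(\ln q-S(A_i|Z)\big)\Big].$$
Fix $T^{(i)}$, let $\rho$ be the state of $A_iZ$, and let $\sigma=\pi\otimes\rho_Z$. The state of $Y_iZ$ is $(1-p)\rho+p\sigma$. By \eqref{eq:cond}, the expression in brackets equals
$$D\big((1-p)\rho+p\sigma\,\big\|\,\sigma\big)-a\,D(\rho\|\sigma).$$
By \eqref{eq:dom} and Lemma~\ref{lem:classical}, it lies between $\underline{F}_a$ and $\overline{F}_a$. Summing over $i$ completes the proof.
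\end{proof}

\subsection{A Bound for the Depolarizing Channel}
For $0<\alpha<1-p$, define
\begin{equation}\label{eq:L}
L(p,\alpha)=\min_{s\ge1}\big\{g(p,s)-h(p)-(\alpha-p)\ln s\big\}.
\end{equation}
Taking $s=1$ shows that $L(p,\alpha)\le0$. For $p<\alpha<1$, define
\begin{equation}\label{eq:Delta}
\Delta(q,p,\alpha)=\frac{(1-\alpha)q^2}{e}\left(\frac{ep}{(\alpha-p)q^2}\right)^{\frac{1-p}{1-\alpha}} .
\end{equation}
All of our converse bounds follow from the next theorem.

\begin{theorem}\label{th:main}
Let $q\ge2$, $p<\alpha<1-p$ and $\delta=p(1-q^{-2})$. Then
$$Q_q(p)\le H_q(\delta)\ln q+\Delta(q,p,\alpha)-L(p,\alpha).$$
\end{theorem}
\begin{proof}
Let $\beta=1-\alpha$, and consider a pure state of $VA_1\cdots A_n$. The lower bound in Lemma~\ref{lem:hybrid}, applied to the marginal on $A_1\cdots A_n$ with $a=\alpha$, gives
$$S(Y^n)\le\beta n\ln q+\E\,S(A_{T_\alpha})-n\underline{F}_\alpha .$$
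The upper bound, applied to the whole state with $a=\beta$, gives
$$S(VY^n)\ge\alpha n\ln q+\E\,S(VA_{T_\beta})-n\overline{F}_\beta .$$
The state is pure, so $S(VA_T)=S(A_{[n]\setminus T})$ for every $T$. The complement of $T_\beta$ is distributed as $T_\alpha$. The two expectations are therefore equal, and subtracting gives
\begin{equation}\label{eq:cancel}
Q_q(p)\le(\beta-\alpha)\ln q+\overline{F}_\beta-\underline{F}_\alpha .
\end{equation}
It remains to estimate the last two terms. This is done in the following lemmas, which are proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

\begin{lemma}\label{lem:upper}
For $p<\alpha<1$, $\beta=1-\alpha$ and $\delta=p(1-q^{-2})$,
$$\overline{F}_\beta\le2\alpha\ln q-h(\delta)-\delta\ln(q^2-1)+\Delta(q,p,\alpha).$$
\end{lemma}

\begin{lemma}\label{lem:lower}
For $0<\alpha<1-p$, we have $\underline{F}_\alpha\ge L(p,\alpha)$. The minimum in \eqref{eq:L} is attained at $\max\{1,s_0(\alpha)\}$, where $s_0(\alpha)$ is the unique positive solution of
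$$(1-p-\alpha)\,s=p\ln\Big(1+\frac{(1-p)s}{p}\Big).$$
The function $s_0$ is increasing, and $L(p,\alpha)=0$ if and only if $\alpha\le1-p+p\ln p$.
\end{lemma}

Substituting both estimates in \eqref{eq:cancel} and using $\alpha+\beta=1$ proves the theorem.
\end{proof}

Note that $L(p,p)=c(p)-h(p)$. The function $1-2x+x\ln x$ is strictly decreasing on $(0,1)$, so Lemma~\ref{lem:lower} also shows that
\begin{equation}\label{eq:threshold}
c(p)=h(p)\quad\text{if and only if}\quad p\le\delta_* .
\end{equation}

\section{Rate Bounds}\label{sec:bounds}
In this section, we apply Theorem~\ref{th:main} to adversarial errors. We start with the standard reduction to independent noise.

\begin{lemma}\label{lem:reduction}
If $0<p<1$ and $p(1-q^{-2})<\delta$, then $\Rp_q(\delta)\ln q\le Q_q(p)$.
\end{lemma}
\begin{proof}
Consider a private code of dimension $K$ that corrects $\lfloor\delta n\rfloor$ errors with error $\epsilon$. Encode half of a maximally entangled state $\Phi$, with reference system $V$, and apply $\mathcal{N}_p$ to every register. This channel is a mixture of Weyl errors, and the probability $\tau$ that the weight exceeds $\lfloor\delta n\rfloor$ tends to zero with $n$. Hence, for some value of the key, the state $\omega_{VM}$ after decoding satisfies $\Tr(\Phi\omega)\ge1-\epsilon-\tau$.

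On the other hand, $\Tr\big(\Phi\,(I/K\otimes\omega_M)\big)=K^{-2}$. Applying data processing to the measurement $\{\Phi,I-\Phi\}$ gives
$$\ln K-S(V|M)=D(\omega\,\|\,I/K\otimes\omega_M)\ge2(1-\epsilon-\tau)\ln K-\ln2 .$$
Applying it to the decoder gives $-S(V|M)\le-S(V|Y^n)\le nQ_q(p)$. Therefore
$$(1-2\epsilon-2\tau)\ln K\le nQ_q(p)+\ln2,$$
and the lemma follows by letting $n\to\infty$.
\end{proof}

Our main result determines the gap to the Singleton bound over large alphabets.

\begin{theorem}\label{th:large}
Fix $0<\delta<1/2$. As $q\to\infty$,
\begin{equation}\label{eq:large}
\Rp_q(\delta)=1-2\delta-\frac{c(\delta)+o(1)}{\ln q}
\qquad\text{and}\qquad
Q_q(\delta)=(1-2\delta)\ln q-c(\delta)+o(1).
\end{equation}
If $\delta\le\delta_*$, then also
$$R_q(\delta)=1-2\delta-\frac{h(\delta)+o(1)}{\ln q}.$$
\end{theorem}
\begin{proof}
Take $p=\delta$. By Theorem~\ref{th:achieve} and Lemma~\ref{lem:reduction},
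$$(1-2p)\ln q-c(p)-o(1)\le\Rp_q(p)\ln q\le Q_q(p).$$
So \eqref{eq:large} will follow from a matching upper bound on $Q_q(p)$.

Fix $\alpha$ with $p<\alpha\le1/2$, and let $s_1=\max\{1,s_0(1/2)\}$. By Lemma~\ref{lem:lower}, the minimum in \eqref{eq:L} is attained at some $s\le s_1$. Hence
$$-L(p,\alpha)\le h(p)-c(p)+(\alpha-p)\ln s_1 .$$
The exponent $(1-p)/(1-\alpha)$ in \eqref{eq:Delta} is larger than one, so $\Delta(q,p,\alpha)\to0$ as $q\to\infty$. By \eqref{eq:hamming},
$$H_q\big(p(1-q^{-2})\big)\ln q=(1-2p)\ln q-h(p)+o(1).$$
Theorem~\ref{th:main} now gives
$$\limsup_{q\to\infty}\big(Q_q(p)-(1-2p)\ln q\big)\le-c(p)+(\alpha-p)\ln s_1 .$$
Letting $\alpha$ decrease to $p$ proves \eqref{eq:large}.

Finally, $H_q(\delta)\le R_q(\delta)\le\Rp_q(\delta)$ by Proposition~\ref{prop:mtw}. For $\delta\le\delta_*$ the two outer terms have the same expansion, by \eqref{eq:hamming}, \eqref{eq:threshold} and \eqref{eq:large}.
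\end{proof}

Let $q(\delta,\gamma)$ be the smallest $q$ with $R_q(\delta)\ge1-2\delta-\gamma$, and define $q^{\mathrm{priv}}(\delta,\gamma)$ in the same way using $\Rp_q(\delta)$.

\begin{cor}\label{cor:alphabet}
Fix $0<\delta<1/2$ and let $\gamma\to0$. Then
$$\gamma\ln q^{\mathrm{priv}}(\delta,\gamma)\to c(\delta)
\qquad\text{and}\qquad
c(\delta)-o(1)\le\gamma\ln q(\delta,\gamma)\le h(\delta)+o(1).$$
In particular, $q(\delta,\gamma)=\exp((h(\delta)+o(1))/\gamma)$ for every $\delta\le\delta_*$.
\end{cor}
\begin{proof}
For fixed $q$, choose $p$ with $\delta<p<\delta/(1-q^{-2})$. Lemma~\ref{lem:reduction} and \eqref{eq:erasurebound} give $\Rp_q(\delta)\le(1-2p)_+<1-2\delta$. Hence both alphabet sizes tend to infinity as $\gamma\to0$. The claims now follow from \eqref{eq:large} and from $H_q(\delta)\le R_q(\delta)\le\Rp_q(\delta)$.
\end{proof}

Below $\delta_*$, one can choose $\alpha$ so that the term $L$ vanishes. This gives an explicit bound for every alphabet size.

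\begin{theorem}\label{th:fixed}
Let $q\ge2$ and $\delta>0$, and suppose that $p=\delta/(1-q^{-2})<\delta_*$. Set
$$\beta=p\ln(e/p),\qquad\theta=1-2p+p\ln p,\qquad
\Delta=\frac{\beta q^2}{e}\Big(\frac{ep}{\theta q^2}\Big)^{(1-p)/\beta}.$$
Then
$$H_q(\delta)\le R_q(\delta)\le\Rp_q(\delta)\le H_q(\delta)+\frac{\Delta}{\ln q}
\qquad\text{and}\qquad
0\le Q_q(p)-H_q(\delta)\ln q\le\Delta .$$
For fixed $q$ and $\delta\to0$, we have $\Delta=e^{-(1+o(1))/p}$. For fixed $\delta<\delta_*$ and $q\to\infty$, we have $\Delta=O(q^{-2\theta/\beta})$.
\end{theorem}
\begin{proof}
Take $\alpha=1-p+p\ln p$. Then $1-\alpha=\beta$ and $\alpha-p=\theta>0$, and clearly $\alpha<1-p$. By Lemma~\ref{lem:lower}, $L(p,\alpha)=0$, so Theorem~\ref{th:main} gives the upper bound on $Q_q(p)$. This bound is continuous in $p$. Applying it together with Lemma~\ref{lem:reduction} at $p'<p$, and letting $p'$ increase to $p$, gives the upper bound on $\Rp_q(\delta)$. The lower bounds are Proposition~\ref{prop:mtw} and the hashing bound.

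For fixed $q$ and $p\to0$,
$$\ln\Delta=-\frac{(1-p)\big(\ln(1/p)+O(1)\big)}{p\ln(e/p)}+O(\ln(1/p))=-\frac{1+o(1)}p .$$
The estimate for large $q$ follows from $(1-p)/\beta=1+\theta/\beta$.
\end{proof}

\begin{example}
\rm
Let $q=2$ and $\delta=0.05$. Then $p=1/15$, $\beta\approx0.2472$, $\theta\approx0.6861$ and $\Delta<1.3\cdot10^{-5}$. Theorem~\ref{th:fixed} gives
$$0.63435\le R_2(0.05)\le\Rp_2(0.05)\le0.63438 .$$
The quantum capacity, in qubits, of the qubit depolarizing channel with total error probability $0.05$ lies in the same interval. For $\delta=0.01$, the two bounds differ by less than $10^{-28}$.

For an example beyond $\delta_*$, let $\delta=0.4$. The minimum in \eqref{eq:c} is attained at $s\approx3.81$, and $c(0.4)\approx0.564$, while $h(0.4)\approx0.673$. Over large alphabets, Construction~\ref{constr} therefore beats the Hamming bound, and no code improves on its constant.
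\end{example}

\paragraph*{\bf Comparison with earlier converse bounds}
Theorem~\ref{th:fixed} replaces the polynomial error term of \cite{LLS} by one that vanishes to all orders in $p$. Theorem~\ref{th:large} closes the gap of order one left by \cite{FKG}, for every $p<1/2$. For small $q$ and strong noise, however, $\Delta$ is large, and Theorem~\ref{th:fixed} does not improve on the bounds in \cite{SS,FKG,KFG}.

\section{Conclusions and future work}\label{sec:conclusion}
We determined, to leading order in the exponent, the alphabet size that approximate quantum codes need in order to approach the quantum Singleton bound. The answer holds for all $\delta<1/2$ with a private key and for $\delta\le\delta_*$ without one. The same argument determines the quantum capacity of the depolarizing channel up to a vanishing term in large dimension and up to an exponentially small term at low noise.

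For $\delta>\delta_*$, Construction~\ref{constr} uses a key whose length grows with $n$. We do not know whether codes without a key can attain the constant $c(\delta)$ in this range.

We have also not shown that the Hamming bound is exactly optimal for any fixed $q$. The term $\Delta$ arises because $\varphi$ has infinite slope at zero, so that Lemma~\ref{lem:upper} is false without some positive remainder. Whether the optimal rate itself exceeds $H_q(\delta)$ for small $\delta$ is not decided by our method.

\appendix

\subsection{Proof of Lemma~\ref{lem:twirl}}\label{app:twirl}
Regard the averaged channel $\overline{\mathcal{A}}$ as a map on the registers in $B$. It commutes with conjugation by every product unitary. Under conjugation by the unitary group, the $q\times q$ matrices split into two inequivalent irreducible subspaces, the scalar matrices and the traceless matrices. The two projections onto these subspaces span the same space of maps as the identity and $\mathcal{T}$. By Schur's lemma,
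$$\overline{\mathcal{A}}=\sum_{T\subseteq B}w_T\,\mathcal{T}_T$$
for some scalars $w_T$, where $\mathcal{T}_T$ applies $\mathcal{T}$ to each register in $T$.

Applying distinct Weyl errors to half of a maximally entangled state gives orthogonal vectors. Hence the Choi states of the channels $\mathcal{T}_T$ have mutually orthogonal supports. Complete positivity now gives $w_T\ge0$, and trace preservation gives $\sum_Tw_T=1$.

\subsection{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
Write $m=q^2$, $\theta=\alpha-p=1-p-\beta>0$ and $f(x)=\varphi((1-p)x+p)$. Let $\ell$ be the affine function that agrees with $F_\beta$ at $0$ and at $m$. If $X\in[0,m]$ and $\E X=1$, then
\begin{equation}\label{eq:chord}
\E F_\beta(X)\le\ell(1)+\max_{0\le x\le m}\big(F_\beta(x)-\ell(x)\big).
\end{equation}
Since $p=\delta m/(m-1)$ and $(1-p)m+p=(1-\delta)m$, we have
\begin{align*}
\ell(1)&=\Big(1-\frac1m\Big)\varphi(p)+\frac1m\varphi\big((1-\delta)m\big)-\beta\ln m\\
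&=\delta\ln\frac{\delta m}{m-1}+(1-\delta)\ln\big((1-\delta)m\big)-\beta\ln m\\
&=\alpha\ln m-h(\delta)-\delta\ln(m-1).
\end{align*}
It remains to show that the maximum in \eqref{eq:chord} is at most $\Delta(q,p,\alpha)$.

We have
$$F_\beta''(x)=\frac{(1-p)^2}{(1-p)x+p}-\frac\beta x,$$
which is nonnegative for $x\ge x_1:=\beta p/((1-p)\theta)$. If $x_1<m$, then $F_\beta-\ell$ is convex on $[x_1,m]$ and vanishes at $m$. It therefore suffices to consider $0<x\le x_1$.

For such $x$, the convexity of $f$ and the identity $(1-p)x_1+p=p(1-p)/\theta$ give
$$f(x)-f(0)\le xf'(x_1)=x(1-p)\ln\frac{ep(1-p)}{\theta}.$$
Put $v=(1-p)m+p$. Since $\varphi(v)-\varphi(p)\ge(v-p)\ln v$, we also have
$$\frac{f(m)-f(0)}m\ge(1-p)\ln v\ge(1-p)\ln\big((1-p)m\big).$$
Combining these two estimates,
\begin{align*}
F_\beta(x)-\ell(x)&=f(x)-f(0)-x\,\frac{f(m)-f(0)}{m}+\beta x\ln\frac mx\\
&\le\beta x\ln\frac mx-bx,\qquad\text{where }b=(1-p)\ln\frac{\theta m}{ep}.
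\end{align*}
The maximum of the last expression over $x>0$ is $(\beta m/e)\,e^{-b/\beta}=\Delta(q,p,\alpha)$.

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
Write $F=F_\alpha$, and let $\nu(s)=(F(s)-F(0))/s$ for $s>0$. Expanding the definitions gives
\begin{align}
F(0)+\nu(s)&=\Big(1-\frac1s\Big)\varphi(p)+\frac1s\varphi\big((1-p)s+p\big)-\alpha\ln s\notag\\
&=g(p,s)-h(p)-(\alpha-p)\ln s .\label{eq:secant}
\end{align}
We have $\nu'(s)=\kappa(s)/s^2$, where
$$\kappa(s)=sF'(s)-F(s)+F(0)=(1-p-\alpha)\,s-p\ln\Big(1+\frac{(1-p)s}p\Big).$$
The function $\kappa$ is strictly convex, with $\kappa(0)=0$, $\kappa'(0)=-\alpha<0$ and $\kappa(s)\to\infty$. It therefore has a unique positive zero $s_0=s_0(\alpha)$, is negative on $(0,s_0)$, and is positive after $s_0$. Since $\kappa$ decreases with $\alpha$, the zero $s_0(\alpha)$ increases with $\alpha$.

It follows that $\nu$ strictly decreases up to $s_0$ and strictly increases afterwards. By \eqref{eq:secant}, the minimum in \eqref{eq:L} is attained only at $\max\{1,s_0\}$. The value at $s=1$ is $F(1)=0$. Thus $L(p,\alpha)=0$ if and only if $s_0\le1$, that is, if and only if
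$$\kappa(1)=1-p-\alpha+p\ln p\ge0.$$

Finally, define
$$\widehat F(x)=\begin{cases}F(0)+\nu(s_0)\,x&\text{if }0\le x\le s_0,\\ F(x)&\text{if }x\ge s_0.\end{cases}$$
Since $s_0$ minimizes $\nu$, we have $\widehat F\le F$. The identity $\kappa(s_0)=0$ says that $\nu(s_0)=F'(s_0)$, and $sF''(s)=\kappa'(s)>0$ for $s\ge s_0$. Hence $\widehat F$ is convex. For every bounded random variable $X\ge0$ with $\E X=1$, Jensen's inequality gives
$$\E F(X)\ge\widehat F(1)=F(0)+\nu(\max\{1,s_0\})=L(p,\alpha).$$

\end{document}
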